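\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\mathbf{P}}}
\def\NP{{\mathbf{NP}}}
\def\MZ{{\mathbb{Z}}}
\def\MQ{{\mathbb{Q}}}
\def\MF{{\mathbb{F}}}
\def\CB{{\mathcal B}}
\def\CD{{\mathcal D}}
\def\CP{{\mathcal P}}
\def\pp{{\mathfrak p}}
\DeclareMathOperator\Aff{Aff}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\size{size}
\renewcommand\theenumi{\roman{enumi}}

\title[Spherical equations in solvable groups]{Spherical quadratic equations
in solvable groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that deciding solvability of spherical quadratic equations is NP-hard
in every finitely generated solvable group of exponential growth. The same holds
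in every group having a finite index subgroup that maps onto such a group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a fixed finite generating set. A {\em spherical quadratic
equation} in $G$ is an equation $W=1$ with
$$
  W = z_1 c_1 z_1^{-1} \cdots z_m c_m z_m^{-1},
$$
where $z_1,\dots,z_m$ are unknowns and the {\em coefficients} $c_i \in G$ are given
by words in the generators. The {\em Diophantine problem} for these equations asks
whether $W=1$ has a solution in $G$, that is, whether a product of given conjugacy
classes contains the identity. In the {\em bounded} problem we are also given a number
$N$ in unary, and ask for a solution in which every $z_i$ has word length at most $N$.

The Diophantine problem includes the word problem ($m=1$) and the conjugacy problem
($m=2$). For unbounded $m$ it has been found to be hard in one family of groups after
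another. It is $\NP$-complete in non-abelian free groups \cite{KLMT}; see \cite{KMTV}
for quadratic equations in torsion-free hyperbolic groups. Lysenok and Ushakov proved
$\NP$-completeness in free metabelian groups \cite{LU1}, and later proposed to study
quadratic equations in all finitely generated metabelian groups \cite{LU2}. Since then,
$\NP$-hardness has been established for the groups $BS(1,n)$ with $|n|\ge2$ \cite{MU},
for the lamplighter group \cite{UW1}, and for wreath products $A\wr B$ of finitely
generated abelian groups with $A\ne1$ and $B$ infinite \cite{UW2}. Right-angled Artin
groups are studied in \cite{RAAG}. Dong \cite{Dong} constructed an abelian-by-cyclic
group in which the problem is undecidable, so there is no upper bound valid for all
metabelian groups.

Here we give a general lower bound. Consider the following condition on $G$:
\begin{itemize}
\item[(S)] some finite index subgroup of $G$ maps onto a solvable group which is not
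virtually nilpotent.
\end{itemize}
Our results are these:
\begin{itemize}
\item
in every finitely generated group satisfying (S), the Diophantine problem for spherical
equations is $\NP$-hard under deterministic many-one reductions (Theorem~\ref{th:main});
\item
in a finitely generated virtually solvable group, the bounded problem is in $\P$ if the
group is virtually nilpotent and is $\NP$-hard otherwise (Corollary~\ref{co:dichotomy}).
\end{itemize}
The first result contains the lower bounds quoted above for free and metabelian groups.
It also applies to all polycyclic groups of exponential growth, to solvable groups of
exponential growth and arbitrary derived length, and to all large groups.

In a free metabelian group or a wreath product, a solution amounts to shifting finite
supports until they cancel, and one can encode a packing problem. In general there are
no supports to shift. For example, in the group $\MZ[1/6]\rtimes\MZ^2$ of maps
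$w\mapsto 2^x3^yw+a$, a spherical equation whose coefficients are translations reads
$$
  a_1 2^{x_1}3^{y_1} + \dots + a_m 2^{x_m}3^{y_m} = 0,
$$
and a reduction has to exclude accidental solutions of any size. We do this without
bounding the solutions. We reduce modulo many primes, chosen so that the unknown units
take few values modulo all of them together. A pigeonhole argument and a resultant then
force the unknowns to behave as Boolean variables.

The construction of the primes follows an idea of Prachar, as developed in \cite{APR};
moduli of this kind were applied to sums of units in \cite{AHL}. Resultants are used in
a similar way in the study of multiplicative orders, see \cite{Chang}. The rounding in
Lemma~\ref{le:short} is borrowed from the symbolic coding of algebraic dynamical
systems, see \cite{ES}.

\subsection*{Preliminaries: the affine quotient}

We write $[x,y]=xyx^{-1}y^{-1}$, and $H'$, $H''$ for the first two derived subgroups of
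$H$. By $\Aff(K)$ we denote the group of maps $w\mapsto \alpha w+\beta$, $\alpha\neq 0$,
of a field $K$; we call $\alpha$ the {\em multiplier}. A {\em global field} is a finite
extension of $\MQ$ or of $\MF_p(T)$. We use the following theorem of Groves
\cite{Groves}, see also Breuillard \cite{Br}: {\em if a finitely generated solvable
group is not virtually nilpotent, then some finite index subgroup has a homomorphism to
$\Aff(K)$, for some field $K$, whose image is not virtually nilpotent.}

\begin{lemma}\label{le:data}
Let $G$ be a finitely generated group satisfying {\rm (S)}. There exist a normal subgroup
$H$ of finite index with transversal $g_1=1,g_2,\dots,g_s$, a global field $K$,
homomorphisms $\chi: H\to K^*$ and $\delta: H'\to (K,+)$ with
$$
  \delta(hxh^{-1})=\chi(h)\delta(x) \qquad (h\in H,\ x\in H'),
$$
and elements $t\in H$, $b\in H'$ such that the numbers
$$
  \tau_\nu=\chi(g_\nu t g_\nu^{-1}), \qquad \beta_\nu=\delta(g_\nu b g_\nu^{-1}),
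  \qquad \tau=\tau_1
$$
have the following properties:
\begin{enumerate}
\item $\beta_1\ne0$;
\item $|\tau|\ge 10$ for some absolute value on $K$;
\item every $\tau_\nu$ either equals $1$ or has infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem above, a finite index subgroup $H_0\le G$ has an affine representation
whose image is not virtually abelian. The multipliers form a finitely generated abelian
group, which must be infinite. Hence some $t_0\in H_0$ has a multiplier $\alpha$ of
infinite order. Since the image is not abelian, some $b_0\in H_0$ acts as a translation
by $\beta\ne0$. The representation is defined over a finitely generated domain $R$
containing $\beta^{-1}$.

Let $R_0$ be the subring generated by $\alpha$. There is a non-zero $u\in R_0$ such that
every homomorphism from $R_0$ to an algebraically closed field which does not kill $u$
extends to $R$ \cite[Proposition 5.23]{AM}. In characteristic $p$, we extend the
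inclusion of $R_0$ in the algebraic closure of $\MF_p(\alpha)$. In characteristic $0$,
we extend an embedding $R_0\to\overline\MQ$ if $\alpha$ is algebraic, and the map sending
$\alpha$ to a large integer otherwise. In each case $R$ is mapped into a global field
$K$, the image of $\alpha$ has infinite order, and the image of $\beta$ is non-zero.
So we may assume that the representation is over $K$.

Let $H$ be the normal core of $H_0$, let $\chi$ be the multiplier and $\delta$ the
translation part. Take a positive power $t$ of $t_0$ lying in $H$ and put
$b=[[b_0,t],t]$. Then $b\in H'$ and $\delta(b)=(1-\chi(t))^2\beta\ne0$. An element of
$K^*$ of infinite order has absolute value greater than $1$ at some place. We obtain
(ii) and (iii) by keeping $b$ and replacing $t$ with a suitable power.
\end{proof}

We fix $G$ and these data up to the end of the proof of Theorem~\ref{th:main}. All
algorithms and implied constants may depend on them. A {\em prime} $\pp$ of $K$ is a
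non-archimedean place, and $N\pp$ is the order of its residue field $\MF_\pp$.
Logarithms are natural.

For a Laurent polynomial $F=\sum f_nT^n\in\MZ[T^{\pm1}]$, put $\|F\|=\sum|f_n|$. Let
$\size(F)$ be the least positive integer bounding $\|F\|$ and all $|n|$ with $f_n\ne0$.
Define
$$
  b_n=t^nbt^{-n}, \qquad b^F=\prod_n b_n^{f_n},
$$
with the factors in increasing order of $n$. The length of the word $b^F$ is polynomial
in $\size(F)$. For $z=hg_\nu$ with $h\in H$ we have
\begin{equation}\label{eq:delta}
  \delta(z\,b^Fz^{-1})=\chi(h)\,\beta_\nu\,F(\tau_\nu).
\end{equation}

\section{Spherical quadratic equations}

We begin by turning a linear relation between Laurent polynomials into a spherical
equation. Nothing is known about the kernel of the affine representation, so the
solutions we construct use no relations of $G$.

\begin{proposition}\label{pr:reduction}
Given $F_0,\dots,F_m\in\MZ[T^{\pm1}]$ and an integer $J\ge1$, one can construct a
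spherical equation $W=1$ and a number $N$ in unary, in time polynomial in
$L=J+\sum\size(F_i)$, such that the following hold.
\begin{enumerate}
\item
If $\sum T^{a_i}F_i=0$ for some integers $0\le a_i\le J$, then $W=1$ has a solution
consisting of elements of length at most $N$.
\item
If $W=1$ has a solution in $G$, then there are $h_i\in H$ and $\nu_i\in\{1,\dots,s\}$,
with $\nu_0=1$, such that
\begin{equation}\label{eq:unit}
  \sum_{i=0}^m \chi(h_i)\,\beta_{\nu_i}(1-\tau_{\nu_i})\,F_i(\tau_{\nu_i})=0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficients of $W$ are the elements $c_i=[b^{F_i},t]$, $0\le i\le m$, followed by
$L^2$ copies of $[b_n,b_{n'}]$ for every ordered pair of distinct $n,n'\in[-L,L]$.

(i) Let $r=\prod_i t^{a_i}b^{F_i}t^{-a_i}$. By the identities
$$
  [xy,t]=x[y,t]x^{-1}\cdot[x,t], \qquad [t^axt^{-a},t]=t^a[x,t]t^{-a},
$$
the element $[r,t]$ is a product containing one conjugate of each $c_i$. On the other
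hand, $r$ is a word of length at most $L$ in the letters $b_n^{\pm1}$, $|n|\le L$, and
each $b_n$ has exponent sum zero in it. Sorting this word by transpositions of adjacent
letters, we write $r$ as a product of at most $L^2$ conjugates of commutators
$[b_n,b_{n'}]$. Thus $[r,t]^{-1}=trt^{-1}\cdot r^{-1}$ is a product of conjugates of
these commutators in which $[b_n,b_{n'}]$ and its inverse $[b_{n'},b_n]$ occur equally
often, and at most $L^2$ times each. The unused copies cancel in pairs.

We have found conjugates of all the coefficients, with conjugators of polynomial
length, whose product in some order is $1$. To correct the order, move the factor $x$
that should come first to the front, using $yxy'=(yxy^{-1})yy'$, and continue with
$yy'$. Each conjugator is changed only once, by a product of original factors, so the
lengths remain polynomial.

(ii) Conjugating the whole product, we may assume that the conjugator of $c_0$ is $1$.
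Write the conjugator of $c_i$ as $h_ig_{\nu_i}$. All factors lie in $H'$, and the
conjugates of $[b_n,b_{n'}]$ lie in $H''\subseteq\ker\delta$. Since
$c_i\equiv b^{(1-T)F_i} \bmod H''$, applying $\delta$ and using \eqref{eq:delta}
gives \eqref{eq:unit}.
\end{proof}

We will pack many congruences into the single equality \eqref{eq:unit} by the Chinese
remainder theorem. In characteristic $0$ this produces exponentially large integers,
which have to be replaced by polynomials of small size.

\begin{lemma}\label{le:short}
Suppose that $K$ has characteristic $0$. There is $\eta\in\MZ[T]$ with $\eta(\tau)\ne0$
and the following property. Given integers $M\ge2$ and $0\le a\le M$, one can compute in
time polynomial in $\log M$ an integer $k\ge0$, depending only on $M$, and
$\varphi\in\MZ[T^{\pm1}]$ of size $O(\log M)$ such that
$$
  \varphi(\tau_\nu)=a\,\eta(\tau_\nu)^k \quad\text{whenever } \tau_\nu\ne1 .
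$$
\end{lemma}

\begin{proof}
Let $P\in\MZ[T]$ be a squarefree polynomial with $P(0)\ne0$ vanishing at all
$\tau_\nu\ne1$. Below, $\alpha$ runs over its complex roots and $|\alpha|$ is the usual
modulus. By Lemma~\ref{le:data}(ii), the $2^n$ polynomials of degree less than $n$ with
coefficients $0$ and $1$ take distinct values at $\tau$. At the roots with $|\alpha|=1$
their values have modulus at most $n$. Hence for large $n$ two of them differ by at most
$1/2$ at all these roots. Let $\eta$ be their difference.

Write $1/P=\sum_\alpha e_\alpha/(T-\alpha)$. Choose $k=O(\log M)$ with
$2^{-k}M\sum|e_\alpha|\le1/2$ and put $f=a\eta^k$. Both $\deg f$ and $\log\|f\|$ are
$O(\log M)$; we may assume $a\neq0$. Expand $1/(T-\alpha)$ as
$$
  \sum_{n<0}\alpha^{-n-1}T^n \quad\text{if } |\alpha|\le1, \qquad\qquad
  -\sum_{n\ge0}\alpha^{-n-1}T^n \quad\text{if } |\alpha|>1 .
$$
This turns $f/P$ into a two-sided formal series $y=\sum y_nT^n$ with real coefficients
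and $Py=f$. We have
$$
  y_n=\sum_{|\alpha|\le1}e_\alpha\alpha^{-n-1}f(\alpha) \quad (n<0), \qquad
  y_n=-\sum_{|\alpha|>1}e_\alpha\alpha^{-n-1}f(\alpha) \quad (n\ge\deg f).
$$
The roots on the unit circle contribute at most $1/2$, and the other terms decay
exponentially. Hence $|y_n|\le1$ for $|n|>n_0$, where $n_0=O(\log M)$.

Computing $y_n$ to within $1/2$ for $|n|\le n_0$, we find in polynomial time a Laurent
polynomial $x=\sum_{|n|\le n_0}x_nT^n$ over $\MZ$ such that all coefficients of $y-x$
have modulus at most $1$. Put $\varphi=f-Px$. It agrees with $f$ at the roots of $P$.
Since $\varphi=P(y-x)$, its coefficients are bounded by $\|P\|$.
\end{proof}

In positive characteristic we put $\eta=1$. Let $U$ be the subgroup of $K^*$ generated
by $\chi(H)$ and the non-zero elements among
$$
  \beta_\nu,\qquad 1-\tau_\nu,\qquad \tau-\tau_\nu,\qquad \eta(\tau_\nu)
  \qquad (1\le\nu\le s).
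$$
It is generated by finitely many elements, say by $\rho$ of them.

We need a way to compare residues modulo different primes. Groups of $S$-units in $K$
are finitely generated and $\tau$ has infinite order. So there is a prime number $q$,
different from the characteristic, such that $\tau$ is not a $q$-th power in $K$. This
remains true after adjoining the group $\mu_q$ of $q$-th roots of unity, since that
extension has degree prime to $q$. Thus we may assume that $\mu_q\subset K$. Choose
$\sigma\in\Gal(K(U^{1/q})/K)$ which moves $\tau^{1/q}$, and define a homomorphism
$$
  \psi:U\to\mu_q,\qquad \psi(u)=\sigma(u^{1/q})/u^{1/q}.
$$
Then $\psi(\tau)\ne1$. Call a prime $\pp$ {\em good} if $q$ divides $N\pp-1$, and every
$u\in U$ is a unit at $\pp$ and satisfies $u^{(N\pp-1)/q}\equiv\psi(u) \bmod \pp$. All but
finitely many primes with Frobenius element $\sigma$ are good. For a good prime $\pp$,
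\begin{equation}\label{eq:psi}
  u,u'\in U,\quad u\equiv u' \bmod\pp \quad\Longrightarrow\quad \psi(u)=\psi(u').
\end{equation}

In characteristic $0$, call two good primes {\em linked} if they lie over the same prime
number. In characteristic $p$, let $m_{\pp,\nu}\in\MF_p[T]$ be the minimal polynomial of
$\tau_\nu \bmod \pp$. Call $\pp$ and $\pp'$ {\em linked} if $m_{\pp,\nu}=m_{\pp',\nu'}$ for
some $\nu,\nu'$ with $\tau_\nu,\tau_{\nu'}\ne1$. Such a $\tau_{\nu'}$ is transcendental
over $\MF_p$, so a given polynomial equals $m_{\pp',\nu'}$ for at most
$[K:\MF_p(\tau_{\nu'})]$ primes $\pp'$. Hence each good prime is linked to a bounded number
of others.

\begin{proposition}\label{pr:blocks}
For every sufficiently large integer $X$ one can compute, in time polynomial in $X$,
at least $\sqrt X$ disjoint sets of good primes, called {\em blocks}, such that:
\begin{enumerate}
\item no two distinct primes in the union of the blocks are linked;
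\item every block contains at least $(\log X)^5$ primes;
\item for every block $\CB$, the numbers $N\pp-1$, $\pp\in\CB$, have least common multiple
at most $X^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $y=\log X$. Since $K$ is fixed, we can list its primes of norm at most $X^3+1$,
reduce any fixed elements modulo them, and test goodness, all in time polynomial in $X$.

Let $K$ have positive characteristic and constant field $\MF_Q$. By the Chebotarev
theorem for function fields \cite[Proposition 6.4.8]{FJ}, there are $\gg Q^n/n$ primes of
norm $Q^n$ with Frobenius element $\sigma$, for all large $n$ in a fixed arithmetic
progression. So there are $\gg X/y$ good primes of one and the same norm $O(X)$. A greedy
choice gives a fixed proportion of them which are pairwise unlinked. We divide these
into blocks of $\lceil y^5\rceil$ primes.

Let $K$ be a number field, $\Omega$ the Galois closure of $K(U^{1/q})$ over $\MQ$, and
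$\tilde\sigma\in\Gal(\Omega/K)$ an extension of $\sigma$. For each prime number $p$ which
is the norm of a good prime, fix one such prime $\pp(p)$. It exists whenever $p$ is large
and its Frobenius class in $\Gal(\Omega/\MQ)$ contains $\tilde\sigma$. We use the
following special case of the Bombieri--Vinogradov theorem of Murty and Murty \cite{MM}.
For a fixed conjugacy class $C$ of $\Gal(\Omega/\MQ)$, the number of primes $p\le x$ with
Frobenius class $C$ and $p\equiv1 \bmod d$ is
$$
  (1+o(1))\,\frac{|C|}{[\Omega:\MQ]}\,\frac{x}{\phi(d)\log x},
$$
uniformly for $d\le(\log x)^7$ coprime to the discriminant of $\Omega$. Here $\phi$ is
Euler's function.

Let $D$ be the product of the prime numbers up to $y$ not dividing this discriminant, so
$D\le4^y\le X^2$. Let $\CD$ be the set of divisors of $D$ with exactly seven prime
factors. Its elements are at most $y^7$, and $(y/\log y)^7\ll|\CD|\le y^7$. For
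$1\le n\le X$ put
$$
  \CB_n=\{\pp(dn+1)\mid d\in\CD,\ \pp(dn+1)\text{ is defined}\}.
$$
This set satisfies (iii), because $dn$ divides $Dn$. Applying the count above with
$x=dX$ to each $d\in\CD$, we get $\sum_n|\CB_n|\gg|\CD|X/y$. The sets with fewer than
$y^5$ elements contribute at most $Xy^5=o(|\CD|X/y)$. Since $|\CB_n|\le|\CD|$, there are
$\gg X/y$ values of $n$ with $|\CB_n|\ge y^5$. Each prime lies in at most $|\CD|$ of the
sets, so each set meets at most $|\CD|^2$ of them. A greedy choice now gives
$\gg X/y^{15}$ disjoint blocks. They satisfy (i), as only one prime was chosen over
each $p$.
\end{proof}

From now on $X$ is large and the blocks are those just constructed. By (iii), the image
$\Gamma_\CB$ of $U$ in $\prod_{\pp\in\CB}\MF_\pp^*$ satisfies
\begin{equation}\label{eq:gamma}
  |\Gamma_\CB|\le X^{3\rho}.
\end{equation}
In particular, its elements can be listed in time polynomial in $X$.

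\begin{corollary}\label{co:crt}
Let $\CP_1,\dots,\CP_n$ be disjoint subsets of the union of the blocks. In time polynomial
in $X$ and $n$ one can compute $k\ge0$ and $\varphi_1,\dots,\varphi_n\in\MZ[T^{\pm1}]$, of
size polynomial in $X$, such that for $\pp\in\CP_j$ and $\tau_\nu\ne1$,
$$
  \varphi_j(\tau_\nu)\equiv\eta(\tau_\nu)^k \bmod\pp, \qquad
  \varphi_i(\tau_\nu)\equiv0 \bmod\pp \quad (i\ne j).
$$
\end{corollary}

\begin{proof}
The primes are pairwise unlinked, so the Chinese remainder theorem applies. In
characteristic $p$, choose $\varphi_i\in\MF_p[T]$ with the required residue, $1$ or $0$,
modulo each $m_{\pp,\nu}$, and lift its coefficients to $\{0,\dots,p-1\}$. In
characteristic $0$, let $M$ be the product of the residue characteristics of all primes
in the blocks; $\log M$ is polynomially bounded in $X$. Choose integers $0\le a_i<M$
congruent to $1$ on $\CP_i$ and to $0$ on the other sets, and apply
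Lemma~\ref{le:short}.
\end{proof}

The next two statements provide a non-linear constraint. They say that a long sequence
of elements of $U$ can have the form $\lambda\tau^n+\kappa$, with $\lambda\kappa\ne0$,
modulo only a few primes of a block. We extend the absolute value of
Lemma~\ref{le:data}(ii) to the algebraic closure of $K$.

\begin{lemma}\label{le:roots}
Let $S$, $S'$ be disjoint non-empty sets of integers in an interval $[A,B]$, with
$|S|=|S'|$. Then every non-zero root $\zeta$ of
$$
  \Phi_{S,S'}(Z)=\prod_{n\in S}(Z+\tau^n)-\prod_{n\in S'}(Z+\tau^n)
$$
satisfies $|\tau|^{A-1}\le|\zeta|\le|\tau|^{B+1}$. In particular, $\Phi_{S,S'}\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Put $x_n=\tau^n/\zeta$ if $|\zeta|>|\tau|^{B+1}$, and $x_n=\zeta/\tau^n$ if
$|\zeta|<|\tau|^{A-1}$. In both cases there is an integer $c$ with
\begin{equation}\label{eq:products}
  \tau^c\prod_{n\in S}(1+x_n)=\prod_{n\in S'}(1+x_n).
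\end{equation}
Let $\xi$ be the largest of the $|x_n|$, $n\in S\cup S'$, and let $\theta$ be their sum.
Since $|\tau|\ge10$, we have $0<\xi\le1/10$ and $\theta\le10\xi/9\le1/9$. Each product in
\eqref{eq:products} differs from $1$ by at most $\theta+\theta^2+\dots\le1/8$, which
forces $c=0$. Now expand the difference of the products. One linear term has absolute
value $\xi$. The other linear terms contribute at most $\xi/9$, and the terms of higher
degree at most $\theta^2+\theta^3+\dots\le\theta/8<\xi/7$. So the difference is not zero,
a contradiction.
\end{proof}

Let $\ell\ge4$ be the least integer with $2^\ell>(\ell+1)X^{3\rho}$, and put $J=4\ell$.
Thus $J=O(\log X)$.

\begin{proposition}\label{pr:rigid}
Let $\CB$ be a block and $v_1,\dots,v_J\in U\cup\{0\}$. There are only $O((\log X)^3)$
primes $\pp\in\CB$ for which there exist non-zero $\lambda,\kappa\in\MF_\pp$ with
$$
  v_n\equiv\lambda\tau^n+\kappa \bmod\pp \qquad (1\le n\le J).
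$$
\end{proposition}

\begin{proof}
Call such primes exceptional. By the product formula, if $R\in\MZ[T]$ and $R(\tau)\ne0$,
then $R(\tau)$ vanishes modulo $O(1+\deg R+\log\|R\|)$ good primes. It therefore suffices
to find such an $R$, with $\deg R$ and $\log\|R\|$ both $O(J^3)$, for which $R(\tau)$
vanishes modulo every exceptional prime.

If $v_n=v_{n'}=0$ for some $n\ne n'$, take $R=T^n-T^{n'}$. Otherwise $v_n\ne0$ throughout
at least two of the three intervals
$$
  [1,\ell],\qquad[\ell+3,2\ell+2],\qquad[2\ell+5,3\ell+4].
$$
Consider one of these two. By \eqref{eq:gamma} and the choice of $\ell$, two of its
$2^\ell$ subsets have the same cardinality and give the same product of the $v_n$ in
$\Gamma_\CB$. Removing their intersection, we get sets $S$, $S'$ as in
Lemma~\ref{le:roots}. For every exceptional $\pp$, the non-zero element $\kappa/\lambda$
is a root of $\Phi_{S,S'}$ modulo $\pp$. It remains a root after we divide $\Phi_{S,S'}$
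by the largest power of $Z$ that divides it in $K[Z]$.

The two intervals thus give non-zero polynomials $\Phi_1,\Phi_2\in K[Z]$ with a common
root modulo every exceptional prime. By Lemma~\ref{le:roots}, they have no common root
in the algebraic closure of $K$. If one of them is constant, consider that constant;
otherwise consider their resultant. This is a non-zero element of $K$ vanishing modulo
every exceptional prime. Each $\Phi_i$ has degree at most $\ell/2$, and its coefficients
are values at $\tau$ of integer polynomials of degree at most $J^2$ and norm at most
$2^J$. By Sylvester's determinant formula, our element is $R(\tau)$ with $\deg R\le J^3$
and $\|R\|\le J!\,2^{J^2}$.
\end{proof}

Proposition~\ref{pr:rigid} needs many congruences to hold modulo the same primes, whereas
Corollary~\ref{co:crt} lets us impose only one congruence per prime. The bound
\eqref{eq:gamma} removes this difficulty.

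A {\em form} is an expression $E=\sum_i f_iu_i$ in at most four unknowns $u_i$, with
$f_i\in\MZ[T]$. A {\em state} assigns to each unknown $u_i$ a pair $(\nu_i,w_i)$, where
$1\le\nu_i\le s$ and $w_i\in U\cup\{0\}$. In a given state, we say that $E$ {\em holds} at
a good prime $\pp$ if
$$
  \sum_i f_i(\tau_{\nu_i})\,w_i\equiv0 \bmod\pp .
$$

\begin{lemma}\label{le:test}
Given a block $\CB$ and $r=O(\log X)$ forms with coefficients of size $O(\log X)$, one can
compute in time polynomial in $X$ disjoint subsets $\CP_E\subseteq\CB$, one for each form
$E$, with the following property. In any state where every $E$ holds at all primes of
$\CP_E$, there are at least $|\CB|/2$ primes of $\CB$ at which all $r$ forms hold.
\end{lemma}

\begin{proof}
The set of primes of $\CB$ at which $E$ fails depends only on the indices $\nu_i$ and
the images of the $w_i$ in $\Gamma_\CB\cup\{0\}$, for the unknowns occurring in $E$. By
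\eqref{eq:gamma}, there are at most $M=(2sX^{3\rho})^4$ possible failure sets, and we can
list them. Call such a set large if it has at least $|\CB|/(2r)$ elements.

We treat the forms in turn, choosing $\CP_E$ so that it meets every large failure set of
$E$. As long as at most $|\CB|/(4r)$ primes have been used altogether, every large set has
at least $|\CB|/(4r)$ unused elements. Hence some unused prime lies in a proportion at
least $1/(4r)$ of the large sets not yet met, and we add it to $\CP_E$. This ends after at
most $4r\log M+1$ steps. In total we use $O((\log X)^3)$ primes. For large $X$ this is
indeed less than $|\CB|/(4r)$, since $|\CB|\ge(\log X)^5$.

In a state as in the lemma, the failure set of $E$ misses $\CP_E$ and so is not large.
The union of the $r$ failure sets then has at most $|\CB|/2$ elements.
\end{proof}

Our reduction starts from {\em positive one-in-three satisfiability}, which is
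$\NP$-complete \cite[problem LO4]{GJ}:
\begin{itemize}
\item
{\em Input:} A family of three-element subsets of $\{1,\dots,n\}$, called clauses.
\item
{\em Question:} Is there a subset of $\{1,\dots,n\}$ containing exactly one element of
every clause?
\end{itemize}

\begin{theorem}\label{th:main}
Let $G$ be a finitely generated group satisfying {\rm (S)}. Then both the Diophantine
problem and the bounded problem for spherical quadratic equations in $G$ are $\NP$-hard.
\end{theorem}

\begin{proof}
From a family of clauses we construct in polynomial time an equation $W=1$ and a number
$N$ in unary. If the answer is yes, the equation will have a solution with lengths at
most $N$. If the answer is no, it will have no solution at all. This proves both claims.

Take $X$ to be the larger of a fixed large constant and the square of the number of
clauses. Assign a separate block $\CB_C$ to each clause $C$. We use unknowns
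$u_0,u_1,\dots,u_n$, together with the auxiliary unknowns that appear in
\eqref{eq:aux} below. To a clause $C$ we attach the forms
\begin{gather}
  \sum_{i\in C}u_i-(T+2)u_0, \label{eq:clause}\\
  u_{C,i,j,l}-u_j-(1+T+\dots+T^{l-1})(u_i-u_0), \label{eq:aux}
\end{gather}
where $i\in C$, $j\in(C\setminus\{i\})\cup\{0\}$ and $1\le l\le J$, and also their multiples
by $T,\dots,T^{s-1}$. This makes $s(1+9J)$ forms for each clause. Number the auxiliary
unknowns $u_{n+1},\dots,u_m$ and write each form as $E=\sum_i f_{E,i}u_i$.

Apply Lemma~\ref{le:test} to each block $\CB_C$ and the forms attached to $C$. Then apply
Corollary~\ref{co:crt} to all the resulting sets $\CP_E$, obtaining $k$ and polynomials
$\varphi_E$. Put
$$
  F_i=\sum_E\varphi_Ef_{E,i} \qquad (0\le i\le m),
$$
and let $W$ and $N$ be given by Proposition~\ref{pr:reduction}. Every step takes
polynomial time, and the $F_i$ have polynomial size.

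Suppose that $Y\subseteq\{1,\dots,n\}$ contains exactly one element of every clause. For
$0\le i\le n$, put $u_i=T$ if $i\in Y$ and $u_i=1$ otherwise. Put $u_{C,i,j,l}=T^l$ if
$i\in Y$, and $u_{C,i,j,l}=u_j$ otherwise. All the forms vanish in $\MZ[T]$; for
\eqref{eq:aux}, note that $i\in Y$ implies $u_j=1$. Hence $\sum u_iF_i=0$, and
Proposition~\ref{pr:reduction}(i) gives the required solution.

Conversely, suppose that $W=1$ has a solution. Take $h_i$ and $\nu_i$ as in
Proposition~\ref{pr:reduction}(ii), and consider the state $(\nu_i,w_i)$ with
$$
  w_i=\chi(h_i)\,\beta_{\nu_i}(1-\tau_{\nu_i})\,\eta(\tau_{\nu_i})^k\in U\cup\{0\}.
$$
Here $w_0\ne0$, since $\nu_0=1$. Reduce \eqref{eq:unit} modulo a prime $\pp\in\CP_E$. The
terms with $\tau_{\nu_i}=1$ vanish, and Corollary~\ref{co:crt} applies to the others. We
find that $E$ holds at $\pp$. Define
$$
  v_i=\begin{cases} w_i/w_0 &\text{if } \tau_{\nu_i}=\tau,\\ 0&\text{otherwise,}\end{cases}
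  \qquad
  Y=\{1\le i\le n\mid v_i\ne0,\ \psi(v_i)\ne1\}.
$$
Thus $v_i\in U\cup\{0\}$ and $v_0=1$. We claim that $Y$ contains exactly one element of
each clause $C$.

By Lemma~\ref{le:test}, there are at least $(\log X)^5/2$ primes $\pp\in\CB_C$ at which all
forms attached to $C$ hold. Let $\pp$ be one of them, and let $E$ be a form
\eqref{eq:clause} or \eqref{eq:aux}. The polynomial
$\Lambda(T)=\prod_{\tau_\nu\ne\tau}(T-\tau_\nu)$ has degree less than $s$, its coefficients
are integral at $\pp$, and $\Lambda(\tau)\in U$. Combining the congruences for
$E,TE,\dots,T^{s-1}E$ with these coefficients gives
$\sum_i\Lambda(\tau_{\nu_i})f_{E,i}(\tau_{\nu_i})w_i\equiv0$. After division by
$\Lambda(\tau)w_0$ this becomes
$$
  \sum_i f_{E,i}(\tau)\,v_i\equiv0 \bmod\pp .
$$
Write $v_{C,i,j,l}$ for the value $v$ attached to $u_{C,i,j,l}$, and put
$\lambda_i=(v_i-1)/(\tau-1)$. Recall that $\tau-1$ is a unit at $\pp$. The congruences
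now read
$$
  \sum_{i\in C}\lambda_i\equiv1, \qquad
  v_{C,i,j,l}\equiv\lambda_i\tau^l+(v_j-\lambda_i) \quad (1\le l\le J).
$$
Apply Proposition~\ref{pr:rigid} to each of the nine pairs $(i,j)$. It excludes only
$O((\log X)^3)$ primes, so we can choose $\pp$ for which, in addition,
$$
  \lambda_i(v_j-\lambda_i)\equiv0 \bmod \pp \quad\text{for all nine pairs } (i,j).
$$
Taking $j=0$, we see that each $\lambda_i$, $i\in C$, is congruent to $0$ or $1$. Their sum
is congruent to $1$, so $\lambda_i\equiv1$, that is $v_i\equiv\tau$, for some $i\in C$. For
the other two elements $j\in C$ it follows that $v_j\equiv1$. By \eqref{eq:psi}, we have
$\psi(v_i)=\psi(\tau)\ne1$ and $\psi(v_j)=1$. Hence $Y\cap C=\{i\}$, as claimed.
\end{proof}

Recall that a group is {\em large} if some finite index subgroup maps onto a non-abelian
free group.

\begin{corollary}
The Diophantine problem for spherical quadratic equations is $\NP$-hard in every finitely
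generated virtually solvable group of exponential growth, and in every finitely generated
large group.
\end{corollary}

\begin{proof}
Virtually nilpotent groups have polynomial growth, and a non-abelian free group maps onto
$\MZ\wr\MZ$. So (S) holds in both cases.
\end{proof}

Among the large groups are the braid groups on at least three strands, the groups with a
presentation of deficiency at least two \cite{BP}, the Coxeter groups that are not
virtually abelian \cite{MV}, and the fundamental groups of closed hyperbolic
$3$-manifolds \cite{Agol}.

Dong's example shows that hardness cannot be replaced by completeness in
Theorem~\ref{th:main}. It can in the following polycyclic groups.

\begin{corollary}
Let $A\in GL_d(\MZ)$, $d\ge2$, have no eigenvalue of modulus $1$. The Diophantine problem
for spherical quadratic equations in $\MZ^d\rtimes_A\MZ$ is $\NP$-complete.
\end{corollary}

\begin{proof}
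The group is solvable and not virtually nilpotent, so we only need membership in $\NP$.
Let the coefficients be $(v_i,k_i)$ and let $g=\gcd(k_1,\dots,k_m)$. The conjugates of
$(v,k)$ are the elements $(A^nv+(1-A^k)x,\,k)$ with $n\in\MZ$ and $x\in\MZ^d$. Hence $W=1$
is solvable if and only if $\sum k_i=0$ and $\sum A^{n_i}v_i\in(1-A^g)\MZ^d$ for some
integers $n_i$. It suffices to bound the $n_i$ polynomially in the length $|W|$.

If $g>0$, we may take $0\le n_i<g$. If $g=0$, suppose that the set of exponents has a gap
of length at least $2e$. Shift all exponents so that none lies in $(-e,e)$, and put
$$
  x=\sum_{n_i\le-e}A^{n_i}v_i=-\sum_{n_i\ge e}A^{n_i}v_i .
$$
The first expression bounds the component of $x$ in the expanding subspace of $A$, and
the second bounds its component in the contracting subspace. The vectors $v_i$ have norm
$2^{O(|W|)}$, so the integer vector $x$ is zero once $e$ exceeds a fixed multiple of $|W|$.
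The gap can then be shortened. Thus we may take all $|n_i|=O(|W|^2)$.
\end{proof}

For the bounded problem, the hypothesis on growth is exactly the right one.

\begin{corollary}\label{co:dichotomy}
Let $G$ be a finitely generated virtually solvable group. If $G$ is virtually nilpotent,
the bounded problem for spherical quadratic equations in $G$ is in $\P$. Otherwise it is
$\NP$-hard, and it is $\NP$-complete provided the word problem of $G$ is in $\P$.
\end{corollary}

\begin{proof}
A finitely generated virtually nilpotent group has polynomial growth. It is linear over
$\MZ$, so its word problem is in $\P$. For $j=1,\dots,m$ we compute in turn the set of all
products $z_1c_1z_1^{-1}\cdots z_jc_jz_j^{-1}$ with $|z_i|\le N$, keeping one word for each
element. These sets lie in the ball of radius $2mN+\sum|c_i|$, so the computation takes
polynomial time. The remaining assertions follow from Theorem~\ref{th:main}, with a
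solution serving as the certificate.
\end{proof}

\end{document}
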